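\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tw}{\operatorname{tw}}

\title{A complexity dichotomy for list-coloring\\ apex-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{$t$-apex} if deleting some $t$ of its vertices makes it planar.
Dvo\v{r}\'ak and Thomas showed that for a fixed $t$-apex graph $H$ and a fixed $b$, list colorability of
$(t+3)$-connected $H$-minor-free graphs is decidable in polynomial time when the list sizes lie between $t+4$ and $b$.
We remove the upper bound $b$, and for graphs of minimum degree at least $t+6$ we remove the lower bound as well.
For $t\ge 1$, every other combination of lower bounds on connectivity, minimum degree and list size gives an NP-complete problem
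for some $t$-apex graph $H$. Our algorithm runs in time $n^{h^{O(1)}}$, where $h=|V(H)|$.
Under the Exponential Time Hypothesis the exponent cannot be made $o(\sqrt h)$, even for lists of size five.
\end{abstract}

Graphs are finite, and they are simple unless we call them multigraphs. A \emph{list assignment} $L$ gives each vertex $v$
a set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring that takes the color of each vertex from its list.
If all lists have exactly $k$ colors, then $L$ is a \emph{$k$-list assignment}, and \emph{$k$-LC} is the problem of deciding
colorability from such an assignment. The number of vertices of the input graph is denoted by $n$.
A list with more than $n$ colors can be shortened to $n$ colors, so we state running times in terms of $n$ alone.

Planar graphs are colorable from all lists of size five by a theorem of Thomassen~\cite{Tho}, whereas $4$-LC is NP-complete for them~\cite{Gut}.
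On a fixed surface, lists of size at least five can be handled in polynomial time~\cite{DK,PT}, and even in linear time~\cite{Pos}.
Dvo\v{r}\'ak and Thomas~\cite{DT} carried the problem over to graphs with an excluded minor.
We call a graph \emph{$t$-apex} if deleting some $t$ of its vertices makes it planar.
For a fixed $t$-apex graph $H$ and a fixed $b$, they gave a polynomial-time algorithm for $(t+3)$-connected $H$-minor-free graphs
with lists of size at least $t+4$ and at most $b$. Without the bound $b$, their method takes time $n^{O(\log n)}$.
We know of no later improvement of this result. We prove the following.

\begin{theorem}\label{thm-main}
There are an absolute constant $c$ and an algorithm which, given a graph $G$ and a list assignment $L$, finds an $L$-coloring of $G$ or
reports that there is none, such that the following holds. Let $t\ge 0$ and let $H$ be a $t$-apex graph with $h\ge 2$ vertices.
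If $G$ is $(t+3)$-connected and $H$-minor-free, and either
\begin{itemize}
\item[(a)] every list has size at least $t+4$, or
\item[(b)] $G$ has minimum degree at least $t+6$,
\end{itemize}
then the algorithm runs in time $O(n^{h^c})$.
\end{theorem}

The algorithm is told neither $H$ nor $t$, and in case (b) the lists are arbitrary.

It is shown in~\cite{DT} that $(t+3)$-LC is NP-complete for $(t+3)$-connected $K_{t+4}$-minor-free graphs when $t\ge 1$.
By case (b), this hardness disappears at connectivity $t+6$ for every $t$-apex graph $H$. It does not disappear earlier.

\begin{theorem}\label{thm-hard}
For every $t\ge 1$ there is a $t$-apex graph $H$ such that $(t+3)$-LC is NP-complete for $(t+5)$-connected $H$-minor-free graphs.
\end{theorem}

Together with a variant of the hardness result of~\cite{DT} for $(t+2)$-connected graphs, this settles the whole range of the parameters.

\begin{theorem}\label{thm-dich}
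Let $t,\kappa,\delta,k$ be positive integers with $\delta\ge\kappa$. Consider the problem of deciding whether a $\kappa$-connected $H$-minor-free graph
of minimum degree at least $\delta$ is colorable from given lists of size at least $k$. If
$$\kappa\ge t+3\qquad\text{and}\qquad (k\ge t+4\ \text{ or }\ \delta\ge t+6),$$
then the problem is in P for every $t$-apex graph $H$. Otherwise it is NP-complete for some $t$-apex graph $H$.
\end{theorem}

In view of the results for surfaces, one may hope for linear time in Theorem~\ref{thm-main}, or at least for an exponent independent of $H$.
The Exponential Time Hypothesis (ETH) excludes this in every tractable case of Theorem~\ref{thm-dich}, even for lists of bounded size.

\begin{theorem}\label{thm-eth}
Assume ETH. For all $k\ge 4$ and $\kappa\ge 1$ there are $\varepsilon>0$ and arbitrarily large $1$-apex graphs $H$ such that
$k$-LC for $\kappa$-connected $H$-minor-free graphs cannot be decided in time $O(n^{\varepsilon\sqrt h})$, where $h=|V(H)|$.
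\end{theorem}

Thus, under ETH, the best exponent lies between two positive powers of $h$. We do not determine it more precisely.

Section~\ref{sec-alg} contains the proof of Theorem~\ref{thm-main}. It rests on a theorem of Postle~\cite{Pos} about planar graphs
and on the graph minor structure theorem with the polynomial bounds of~\cite{GSW}. The refined structure theorem of~\cite{DT} is not needed.
Theorems~\ref{thm-hard}--\ref{thm-eth} are proved in Section~\ref{sec-complex}.

\section{Algorithm}\label{sec-alg}

As in~\cite{DT}, we discard vertices that cannot affect colorability and finish by dynamic programming on a tree decomposition.
To cope with long lists, we bound the product of the degrees in a bag instead of its size.
Logarithms are binary, and in this section $O(\cdot)$ hides only absolute constants.
For a set $S$ of vertices, $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$.

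Let $w$ assign non-negative integers to the vertices of $G$. The \emph{weight} of a set or a path is the sum of $w$ over its vertices.
Let $\tw_w(G)$ be the minimum, over all tree decompositions of $G$, of the largest weight of a bag.
Let $G^w$ arise from $G$ by replacing each vertex $v$ by a clique of size $w(v)$ and joining the cliques of adjacent vertices completely.
A tree decomposition of $G^w$ yields one of $G$, by putting $v$ into the bags that contain its whole clique. Hence $\tw_w(G)=\tw(G^w)+1$.
This device is standard; see~\cite{BBKMZ} for another use with logarithmic weights.
A \emph{bramble} is a family of connected vertex sets, any two of which intersect or are adjacent. Its \emph{order} is the least size of a set meeting
all its members. The largest order of a bramble in $G$ is $\tw(G)+1$~\cite{ST}.

For a function $f:V(G)\to\mathbb Z$, a non-empty set $Z\subseteq V(G)$ is \emph{$f$-deletable} in $G$ if $G[Z]$ is colorable from all lists $L'$
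satisfying $|L'(v)|\ge f(v)-|N(v)\setminus Z|$ for $v\in Z$. For constant $f$, this notion and its algorithmic use come from Postle~\cite{Pos}.
We need the planar case of his result.

\begin{theorem}[{Postle~\cite[Theorem 2.7]{Pos}}]\label{thm-postle}
There is a constant $C\ge 4$ such that every planar graph with $m$ vertices has at least $m/(2C)$ pairwise disjoint $5$-deletable sets,
each of size at most $C$.
\end{theorem}

Fix this $C$. A graph with a list assignment $L$ is \emph{reduced} if it has no $|L|$-deletable set of size at most $C$, where $|L|$ is the function $v\mapsto |L(v)|$.
Most of this section is devoted to the following bound.

\begin{theorem}\label{thm-width}
Let $H$ be a $t$-apex graph with $h\ge 2$ vertices, let $G$ be a $(t+3)$-connected $H$-minor-free graph with $n$ vertices, and let $G'$ be an induced subgraph of $G$.
Suppose that $G'$ has minimum degree at least $t+6$, or that $G'$ is reduced for some lists of size at least $t+4$.
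Let $w(v)=\lceil\log(1+\deg_{G'}v)\rceil$. Then $\tw_w(G')\le h^{O(1)}\log n$.
\end{theorem}

\subsection{Embedded graphs}

In a planar part of the graph, both hypotheses of Theorem~\ref{thm-width} lead to an isoperimetric inequality.

\begin{lemma}\label{lem-iso}
Let $S$ be a set of vertices of a graph $J$ such that $J[S\cup N(S)]$ is planar. Suppose that all vertices of $S$ have degree at least $7$,
or that no subset of $S$ of size at most $C$ is $5$-deletable in $J$. Then $\sum_{v\in S}(1+\deg v)\le 14C|N(S)|$.
\end{lemma}
\begin{proof}
Let $m=|S\cup N(S)|$. The sum is at most $7m$ by planarity, so it suffices to show that $m\le 2C|N(S)|$.
In the first case $7|S|\le 6m$, and hence $m\le 7|N(S)|$.
In the second case, each of the sets that Theorem~\ref{thm-postle} provides in $J[S\cup N(S)]$ must meet $N(S)$.
\end{proof}

It is well known that such an inequality forces logarithmic distances; see~\cite{PT}.
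The next lemma shows that one can even find paths along which the product of the degrees is polynomial.

\begin{lemma}\label{lem-path}
Let $J$ be a graph with at most $n$ vertices, where $n\ge 2$. Let $d:V(J)\to[1,n]$, $\gamma\ge 1$ and $B\subseteq V(J)$ be such that
$\sum_{v\in S}d(v)\le\gamma|N(S)|$ for every $S\subseteq B$.
Then every vertex of $B$ is joined to $V(J)\setminus B$ by a path whose internal vertices $u$ satisfy $\sum_u\log d(u)\le 6\gamma\log n$.
\end{lemma}
\begin{proof}
By the assumption, no component of $J$ is contained in $B$. Let $\lambda(u)=1+d(u)/(2\gamma)$.
For $v\in B$, let $a(v)$ be the minimum, over all paths from $v$ to $V(J)\setminus B$, of the product of $\lambda$ over the internal vertices.

For real $r\ge 1$, let $S_r=\{v\in B:a(v)>r\}$. Consider $u\in N(S_r)$ and a neighbor $v\in S_r$ of $u$.
Since $a(v)>1$, we have $u\in B$, and thus
$$a(u)\le r<a(v)\le\lambda(u)a(u).$$
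So the values of $r$ with $u\in N(S_r)$ lie in an interval of length $a(u)d(u)/(2\gamma)$. It follows that
$$\sum_{v\in B}d(v)(a(v)-1)=\int_1^\infty\sum_{v\in S_r}d(v)\,\mathrm{d}r\le\gamma\int_1^\infty|N(S_r)|\,\mathrm{d}r\le\frac12\sum_{u\in B}d(u)a(u).$$
Therefore $\sum_{v\in B}d(v)a(v)\le 2\sum_{v\in B}d(v)\le n^3$, and so $a(v)\le n^3$ for all $v\in B$.
Finally, $d(u)\le\lambda(u)^{2\gamma}$ by Bernoulli's inequality, so the path attaining $a(v)$ is as required.
\end{proof}

To turn these paths into a tree decomposition, we use the following two facts about a surface of Euler genus $g$, in the form in which they are used in~\cite{DT}.
\begin{itemize}
\item[(G1)] An embedded graph of tree-width greater than $6(g+1)r$, where $r\ge2$, has an $r\times r$ grid minor~\cite[Theorem 4.12]{DFHT}.
\item[(G2)] If $2\le s\le r/\lceil\sqrt{g+1}\rceil-1$, then an embedded $r\times r$ grid has an $s\times s$ subgrid drawn in a closed disk bounded by the outer cycle
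of the subgrid~\cite{GRS}.
\end{itemize}
When we contract a spanning forest $F$ of an embedded multigraph $J$, we keep loops and parallel edges. Thus $J/F$ has the same faces as $J$.
The next lemma is a routine consequence of (G1) and (G2); compare~\cite{FGT}.
A \emph{position} is an element of $\{0,\ldots,r+1\}^2$, and it is \emph{inner} if it lies in $\{1,\ldots,r\}^2$.
The \emph{distance} of positions $(i,j)$ and $(i',j')$ is $\max(|i-i'|,|j-j'|)$, and they are \emph{consecutive} if $|i-i'|+|j-j'|=1$.

\begin{lemma}\label{lem-patch}
Let $J$ be a connected multigraph embedded in a surface of Euler genus $g$, with at most $m$ marked faces. Let $F$ be a spanning forest of $J$ and let $r\ge1$.
If $\tw(J/F)>6(g+m+1)^2(r+3)$, then there are disjoint connected sets $B_z\subseteq V(J)$, indexed by the positions and each consisting of whole components of $F$, such that
\begin{itemize}
\item[(i)] sets at consecutive positions are adjacent,
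\item[(ii)] if $z$ is inner, then each face incident with $B_z$ is unmarked, and all its vertices lie in sets at distance at most $1$ from $z$, and
\item[(iii)] the union of the sets at inner positions induces a planar subgraph.
\end{itemize}
\end{lemma}
\begin{proof}
Add a crosscap inside each marked face. By (G1), $J/F$ has a grid minor of side $(g+m+1)(r+3)$.
As $J$ is connected, we can assume that the branch sets, viewed in $J$, partition $V(J)$. Contract a spanning tree of each of them.
The grid is now a spanning subgraph, and (G2) gives a subgrid of side $r+2$ in a disk. Let the sets $B_z$ be its branch sets.

The disk contains no crosscap, and so no marked face. The squares of the subgrid contain no vertices in their interiors, because each component
of the rest of the grid attaches to a whole side of the subgrid. Each edge or face at an inner vertex $z$ of the subgrid lies in one of the four closed squares at $z$.
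This gives (ii) and (iii).
\end{proof}

In a \emph{rooted} forest each component has one root, and the \emph{root path} of a vertex is the path joining it to its root.
Tree decompositions made of root paths of a spanning tree are classical~\cite{Epp}. We need a version for forests with many components,
in the spirit of the Voronoi separators of Marx and Pilipczuk~\cite{MP}.

\begin{lemma}\label{lem-forest}
Let $J$ be a graph embedded in a surface of Euler genus $g$ and let $F$ be a rooted spanning forest of $J$.
Then $J$ has a tree decomposition in which every bag is a union of $O((g+1)^2(\tw(J/F)+1))$ root paths.
\end{lemma}
\begin{proof}
We can assume that $J$ is connected. Add a small loop at every vertex, and let $q=\tw(J/F)$.
Let $D$ be the medial multigraph of $J/F$. Its vertices are the edges of $J/F$, and two of them are joined whenever they follow each other around a vertex.
It is connected and embedded in the same surface. The edges at any one vertex of $J/F$ lie, as vertices of $D$, on a common face of $D$.

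Let $r=2q+4$. We claim that $\tw(D)\le 6(g+1)^2(r+3)$. If not, apply Lemma~\ref{lem-patch} to $D$ and its edgeless spanning forest.
For $i,j\in\{2,4,\ldots,r\}$, let $R_i$ be the set of ends in $J/F$ of the edges in $B_{(i,1)}\cup\dots\cup B_{(i,r)}$, and define $R'_j$ in the same way from
$B_{(1,j)}\cup\dots\cup B_{(r,j)}$. These sets are connected, and each $R_i$ meets each $R'_j$.
By (ii), the sets $R_i$ are pairwise disjoint, and so are the sets $R'_j$.
Hence the sets $R_i\cup R'_j$ form a bramble of order at least $q+2$ in $J/F$, which is impossible.

Take an optimal tree decomposition of $D$. In each bag, replace every element $xy\in E(J)\setminus E(F)$ by the root paths of $x$ and $y$.
Because of the loops, every vertex and edge of $J$ is covered. A vertex $v$ is contributed exactly by the edges that have an end in the subtree of $F$ formed by $v$ and its descendants.
These ends form an interval in the cyclic order around the contracted component of $F$, so the edges form a connected set in $D$.
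Thus the bags containing $v$ form a subtree.
\end{proof}

\subsection{Vortices}

A \emph{vortex} of \emph{depth} at most $d$ is a graph with distinct \emph{boundary vertices} $v_1,\ldots,v_\ell$ and a path decomposition with bags $X_1,\ldots,X_\ell$
of size at most $d$, where $v_i\in X_i$. A graph is \emph{almost embedded} in a surface if it is the union of an embedded graph $G_0$, its \emph{embedded part},
and pairwise disjoint vortices, subject to the following conditions. Each vortex shares precisely its boundary vertices with $G_0$.
It has a closed disk which meets $G_0$ precisely in these vertices, and they lie in order on the boundary of the disk. The disks are pairwise disjoint.

The almost-embedding is \emph{traced} if $v_i$ and $v_{i+1}$ are adjacent in $G_0$, for every vortex and every $i<\ell$.
This can be arranged by adding the missing edges along the boundaries of the disks. Vortices are then handled in the same way as in~\cite{DT}.

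\begin{lemma}\label{lem-vortex}
Let $G$ have a traced almost-embedding in a surface of Euler genus $g$, with embedded part $G_0$ and vortices of depth at most $d$.
Let $F$ be a rooted spanning forest of $G_0$ in which all boundary vertices are roots.
Then $G$ has a tree decomposition in which every bag consists of at most $q$ root paths and at most $qd$ further vertices, where $q=O((g+1)^2(\tw(G_0/F)+1))$.
\end{lemma}
\begin{proof}
Take the decomposition of $G_0$ from Lemma~\ref{lem-forest}, and add $X_i$ to every bag containing the boundary vertex $v_i$.
For a vertex $x$ of a vortex, the set $\{v_i:x\in X_i\}$ is connected in $G_0$, and it contains $x$ if $x\in V(G_0)$. Hence the result is a tree decomposition of $G$.
Each root path contains at most one boundary vertex, which gives the bound.
\end{proof}

\subsection{Structure theorem}

Let $W$ be a bag of a tree decomposition of $G$. The components of $G-W$ are the \emph{outer components}.
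By the \emph{torso} at $W$ we mean the graph obtained from $G[W]$ by making $N(K)$ a clique for every outer component $K$.
It is a spanning subgraph of the torso in the usual sense. We use the structure theorem of Robertson and Seymour~\cite{RS}
in the following form, obtained by applying~\cite[Theorem 1.1]{GSW} to the excluded minor $K_{h+3}$.

\begin{theorem}[Gorsky, Seweryn and Wiederrecht~\cite{GSW}]\label{thm-str}
For every $h\ge 2$ there is a positive integer $p\le h^{O(1)}$ as follows. Every graph that excludes an $h$-vertex minor has a tree decomposition in which each torso $T$
has a set $A$ of at most $p$ vertices such that $T-A$ is almost embedded in a surface of Euler genus at most $p$, with at most $p$ vortices of depth at most $p$.
\end{theorem}

\begin{lemma}\label{lem-torso}
For every tree decomposition of $G$ and all weights $w$, some torso $T$ satisfies $\tw_w(T)\ge\tw_w(G)$.
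\end{lemma}
\begin{proof}
Take a bramble of order $\tw_w(G)$ in $G^w$. In the corresponding tree decomposition of $G^w$, some bag meets all its members. Let $T$ be the torso at this bag.
A connected set of $G^w$ meets the bag in a connected set of $T^w$. Applying this to the members and to unions of two members, we see that their intersections
with the bag form a bramble in $T^w$. Its order is at least that of the original bramble.
\end{proof}

The next lemma produces the excluded minor. We give a direct routing argument; related statements with polynomial bounds are studied in~\cite{GPW,GSW2}.

\begin{lemma}\label{lem-apexgrid}
Let $H$ be a $t$-apex graph with $h$ vertices, let $p\ge 1$, and let $A$ be a set of at most $p$ vertices of a graph $G$.
If $G-A$ has a grid minor of side $s=500ph^2$ in which every branch set has at least $t$ neighbors in $A$, then $H$ is a minor of $G$.
\end{lemma}
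\begin{proof}
Every planar graph with at most $h$ vertices is a minor of the grid of side $14h$~\cite[(1.5)]{RST}, so we can assume that $1\le t\le p$.
Contract the branch sets. Let $k=15h$ and $y_i=i(k^2+1)$, and note that $y_{t+1}\le s$.
We choose distinct $a_1,\ldots,a_t\in A$ one by one. Every vertex of row $y_i$ has a neighbor in $A\setminus\{a_1,\ldots,a_{i-1}\}$.
Since $s\ge pk^2$, some $a_i$ in this set is adjacent to all vertices of a set $Y_i$ of $k^2$ vertices of that row.

There are $k^2$ rows between rows $y_i$ and $y_{i+1}$. Fewer than $k^2$ vertices miss one of these rows, a column meeting $Y_i$, and a column meeting $Y_{i+1}$.
By Menger's theorem, $Y_i$ is linked to $Y_{i+1}$ by $k^2$ disjoint paths whose interiors lie strictly between the two rows.
Concatenation gives $k^2$ disjoint paths from $Y_1$ to $Y_t$, each adjacent to all of $a_1,\ldots,a_t$.
They have the same left-to-right order at both ends.

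Divide these paths, in this order, into $k$ groups of size $k$. Connect successive paths of each group along row $y_1$.
For $j<k$, connect group $j$ to group $j+1$ by $k$ nested paths, running above row $y_1$ if $j$ is odd and below row $y_t$ if $j$ is even.
This gives a $k\times k$ grid minor all of whose branch sets are adjacent to all of $a_1,\ldots,a_t$.
A subgrid of side $14h$ contains the planar part of $H$ as a minor. Contracting $t$ other branch sets into $a_1,\ldots,a_t$ makes these vertices pairwise adjacent.
\end{proof}

For the rest of this subsection, let $G$ and $H$ be as in Theorem~\ref{thm-width}. Fix a bag $W$ of the decomposition from Theorem~\ref{thm-str}, with its torso $T$ and set $A$.
Let $T_0$ be the embedded part of $T-A$, with edges added to make the almost-embedding traced.
A vertex of $T_0$ is \emph{special} if it is a boundary vertex, or if in $G$ it has a neighbor outside $W$ or at least $t$ neighbors in $A$.
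There may be many special vertices, but they cannot be spread over a large grid.

\begin{lemma}\label{lem-special}
Let $F$ be a rooted spanning forest of $T_0$ such that each component of $T_0$ contains at most $p$ roots that are not special. Then $\tw(T_0/F)\le h^{O(1)}$.
\end{lemma}
\begin{proof}
Consider one component of $T_0$. Mark the faces containing the interiors of its vortex disks, and one face at each root that is not special.
Let $s=500ph^2$ and $r=4s+2$. Suppose that after contracting $F$, the component has tree-width greater than $6(3p+1)^2(r+3)$.
Let $B_z$ be the sets from Lemma~\ref{lem-patch}. For inner $z$, the set $B_z$ contains a special vertex and no boundary vertex.

For inner $z$, let $B_z^+$ be the union of $B_z$ and the outer components that have a neighbor in $B_z$.
An edge of $T_0$ with an end in $B_z$ either belongs to $G$ or has both ends adjacent to one outer component.
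Hence $B_z^+$ is connected in $G-A$, and so is $B_z^+\cup B_{z'}^+$ for consecutive inner $z,z'$.
If an outer component $K$ has a neighbor $v\in B_z$, then all other vertices of $N(K)\setminus A$ are adjacent to $v$ in $T_0$.
By (ii), they lie in sets at distance at most $1$ from $z$. In particular, $B_z^+\cap B_{z'}^+=\emptyset$ when $z$ and $z'$ are at distance at least $2$.

Call the positions $(4i,4j)$ with $1\le i,j\le s$ \emph{centers}. For a center $z$, let $Y_z$ be the union of the nine sets $B_{z'}^+$ with $z'$ at distance at most $1$ from $z$.
The sets $Y_z$ are connected and pairwise disjoint. For two centers that follow each other in a row or column, with midpoint $z'$, their sets are joined by a path with interior in $B_{z'}^+$.
The sets $B_{z'}^+$ at distinct midpoints are disjoint, and each of them avoids all sets $Y_z$ except the two that it joins.
Thus $G-A$ has an $s\times s$ grid minor whose branch sets contain the sets $Y_z$.
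By Lemma~\ref{lem-apexgrid}, we reach a contradiction once we show that each $Y_z$ has at least $t$ neighbors in $A$.

Let $z$ be a center and let $v\in B_z$ be special. We can assume that $v\in N(K)$ for an outer component $K$.
Let $U$ be the union of the nine sets $B_{z'}$ at distance at most $1$ from $z$, and let $U'$ be the union of the sixteen sets at distance exactly $2$.
Then $U'$ is connected in $T_0$ and contains all neighbors of $U$ in $T-A$.
The set $N(K)\setminus A\subseteq U$ is a clique of $T_0$, so it has at most four vertices by (iii).

If it has at most three, let $Q=N(K)\setminus A$. Otherwise, in a plane drawing of $T_0[U\cup U']$, the set $U'$ lies in one face of this $K_4$, and we let $Q$ be the triangle bounding that face.
Then the component of $T-A-Q$ containing the fourth vertex lies in $U$.
In both cases, the component $K'$ of $G-A-Q$ containing $K$ lies in $Y_z$.
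Its neighborhood is contained in $A\cup Q$ and separates $K'$ from $U'$. As $G$ is $(t+3)$-connected and $|Q|\le 3$, the set $K'$ has at least $t$ neighbors in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-width}]
Put $w=0$ outside $G'$, and note that every vertex has weight at most $2\log n$. By Lemma~\ref{lem-torso}, it suffices to bound $\tw_w(T)$.
Let $J$ be the subgraph of $T_0$ induced by its vertices in $G'$. For $v\in V(J)$ let $d(v)=1+\deg_{G'}v$, so that $w(v)\le 2\log d(v)$.

If $v\in V(J)$ is not special, then its edges in $G'$ are its edges in $J$ together with at most $t-1$ edges to $A$. In particular, $d(v)\le h(1+\deg_Jv)$.
Under the first hypothesis of the theorem, such vertices have degree at least $7$ in $J$.
Under the second, no set of at most $C$ such vertices is $5$-deletable in $J$, as it would be $|L|$-deletable in $G'$.
Let $\gamma=14Ch$. By Lemma~\ref{lem-iso}, we have $\sum_{v\in S}d(v)\le\gamma|N_J(S)|$ whenever $S\subseteq V(J)$ contains no special vertex and $J[S\cup N_J(S)]$ is planar.

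Let $R=(12\gamma+4)\log n$. For $v\in V(J)$, let $B(v)$ be the set of vertices joined to $v$ by a path in $J$ of weight at most $R$, and let $\overline B(v)=B(v)\cup N_J(B(v))$.
If $B(v)$ contains no special vertex, then $J[\overline B(v)]$ is not planar. Indeed, otherwise Lemma~\ref{lem-path} would give a path of weight at most $R$ from $v$ to a vertex outside $B(v)$.
Choose a maximal set $X_1\subseteq V(J)$ such that the graphs $J[\overline B(v)]$ with $v\in X_1$ are non-planar and pairwise disjoint.
Euler genus is additive over components~\cite{MT}, so $|X_1|\le p$.
By maximality, every vertex of $J$ is joined to a special vertex or to $X_1$ by a path of weight at most $4R$.

Let $X$ consist of the special vertices, the set $X_1$, and one vertex from each component of $T_0$ that contains none of these.
Vertices of $T_0$ outside $J$ have weight zero, so every vertex of $T_0$ is joined to $X$ by a path of weight at most $4R$.
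Let $F$ be a spanning forest of $T_0$ with root set $X$ whose root paths are paths of minimum weight to $X$.
By Lemma~\ref{lem-special}, $\tw(T_0/F)\le h^{O(1)}$. Apply Lemma~\ref{lem-vortex} and add $A$ to every bag.
We obtain a tree decomposition of $T$ whose bags consist of $h^{O(1)}$ paths of weight at most $4R=O(h\log n)$ and $h^{O(1)}$ further vertices.
Hence $\tw_w(T)\le h^{O(1)}\log n$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
As long as the current graph has an $|L|$-deletable set of size at most $C$, delete one.
In the definition of deletability, required list sizes above $C$ can be lowered to $C$. Thus, up to renaming colors, only a bounded number of list assignments has to be tried for each set,
and this phase takes time $n^{O(1)}$. Let $G'$ be the resulting reduced graph.
Any $L$-coloring of $G'$ extends to $G$, by coloring the deleted sets in reverse order.

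Let $w(v)=\lceil\log(1+\deg_{G'}v)\rceil$ and $q=\tw_w(G')$. No single vertex is deletable, so $|L(v)|\le\deg_{G'}v\le 2^{w(v)}$ for all $v\in V(G')$.
The tree-width approximation algorithm of Korhonen~\cite{Kor}, run on $(G')^w$, yields in time $2^{O(q)}n^{O(1)}$ a tree decomposition of $G'$ with bags of weight $O(q)$.
Each bag has $2^{O(q)}$ colorings from $L$. The usual dynamic programming~\cite{JS} therefore finds an $L$-coloring of $G'$, or shows that there is none, in time $2^{O(q)}n^{O(1)}$.

It remains to see that $q\le h^{O(1)}\log n$. In case (a), this is Theorem~\ref{thm-width}.
In case (b), apply that theorem to $G$ itself, and note that deleting vertices does not increase degrees.
\end{proof}

In case (b), Theorem~\ref{thm-width} shows that $G$ itself has tree-width at most $h^{O(1)}\log n$.
So for fixed $H$, every problem solvable in time $2^{O(\tw(G))}n^{O(1)}$ is polynomial on these graphs.

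\section{Complexity}\label{sec-complex}

We first reduce to the case $t=1$ by adding universal vertices, as in~\cite{DT}. Write $G\vee K_a$ for the graph obtained by adding $a$ universal vertices to $G$.
A vertex is \emph{blank} if its list is non-empty and disjoint from all other lists.

\begin{lemma}\label{lem-join}
Let $t\ge 1$, let $H$ be $1$-apex, and let $G$ be a $\kappa$-connected $H$-minor-free graph with a $k$-list assignment $L$ and a clique of $k+t-1$ blank vertices.
Then $G\vee K_{t-1}$ is $(\kappa+t-1)$-connected and excludes the $t$-apex graph $H\vee K_{t-1}$ as a minor. Moreover, it has an explicit $(k+t-1)$-list assignment
from which it is colorable if and only if $G$ is $L$-colorable.
\end{lemma}
\begin{proof}
The claim on connectivity is clear. The claim on minors holds because $H\vee K_{t-1}$ still contains $H$ after any $t-1$ vertices are deleted.
Take disjoint sets $\Lambda_0,\Lambda_1,\Lambda_2$ of new colors, of sizes $k$, $t-1$ and $t-1$.
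Give the list $\Lambda_0\cup\Lambda_2$ to the vertices of the blank clique, the list $\Lambda_0\cup\Lambda_1$ to the new vertices, and the list $L(v)\cup\Lambda_1$ to every other vertex $v$.
The blank clique must use all of $\Lambda_0$, so the new vertices use exactly $\Lambda_1$. The equivalence follows.
\end{proof}

The next lemma supplies the excluded minor. Its qualitative content is known from the work of Grohe~\cite{Gro}, but we need the dependence on $m$.
Let $H_r$ be the $1$-apex graph obtained by adding a universal vertex to the $r\times r$ grid.

\begin{lemma}\label{lem-excl}
Let $G$ be a connected graph with a traced almost-embedding in the sphere, with $m\ge 1$ non-empty vortices of depth at most $d$. If $H_r$ is a minor of $G$, then $r=O(d\sqrt m)$.
\end{lemma}
\begin{proof}
We can assume that the branch sets partition $V(G)$. Form a spanning tree $S$ of $G$ from spanning trees of the branch sets and, for each branch set of the grid,
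one edge to the branch set of the universal vertex. Every path of $S$ meets at most three branch sets.
Root $S$ at a boundary vertex. For each non-boundary vertex of the embedded part $G_0$, keep the edge to its parent.
This gives a spanning forest $F$ of $G_0$ whose roots are the boundary vertices and whose root paths lie in $S$.

All vertices of $G_0/F$ lie on $m$ faces. An $s\times s$ grid minor inherits this property, which forces $(s-2)^2\le 4m$. So $\tw(G_0/F)=O(\sqrt m)$ by (G1).
By Lemma~\ref{lem-vortex}, $G$ has a tree decomposition whose bags meet $O(d\sqrt m)$ branch sets each. Hence $r\le\tw(H_r)=O(d\sqrt m)$.
\end{proof}

Theorems~\ref{thm-hard} and~\ref{thm-eth} share one construction. We encode a formula by a plane graph with short lists. We then pad each list with colors
that are certain to appear on neighboring vertices. This forcing starts at the vortices and is passed on from face to face.

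\medskip\noindent\emph{The grid.}
Take a CNF formula with $\nu\ge3$ variables and $\nu$ clauses, none containing complementary literals. Equal numbers can be arranged by adding unused variables or repeating clauses.
Each vertex $(i,j)$ of the $\nu\times\nu$ grid is to receive a value $(x_{ij},y_{ij})\in\{0,1\}^2$, subject to the following rules.
\begin{itemize}
\item $x_{ij}=x_{i,j+1}$ for $j<\nu$, and $y_{\nu j}=1$ for all $j$.
\item If $y_{ij}=1$, then either setting the $i$-th variable to $x_{ij}$ satisfies the $j$-th clause, or $i>1$ and $y_{i-1,j}=1$.
\end{itemize}
Such values exist if and only if the formula is satisfiable. The rules can be expressed by forbidding between $1$ and $16$ pairs of values on each edge.
Let $\Gamma$ be the plane multigraph obtained from the grid by using one parallel edge for each forbidden pair.

\medskip\noindent\emph{Wires.}
Let $M(u)=\{0,1\}^2$ for $u\in V(\Gamma)$. Replace each edge $e=uv$, forbidding the pair $(a,b)$, by a path $ux_1\ldots x_\ell v$ with $\ell=\ell(e)\ge 2$, the \emph{wire} of $e$.
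Choose colors $c_0=a,c_1,\ldots,c_\ell=b$ such that successive ones differ and $c_1,\ldots,c_{\ell-1}$ are new colors reserved for $e$. Put $M(x_i)=\{c_{i-1},c_i\}$.
If $u$ has color $a$, then each $x_i$ is forced to take $c_i$, so $v$ cannot have color $b$.
Any other pair of colors on $u$ and $v$ extends to the wire, by giving every $x_i$ the color $c_{i-1}$ or every $x_i$ the color $c_i$.
So the resulting simple plane graph $\Gamma'$ is $M$-colorable if and only if the formula is satisfiable.

\medskip\noindent\emph{Supply edges.}
Choose a non-empty set of pairwise vertex-disjoint \emph{root faces} of $\Gamma$, and a breadth-first search forest of the dual of $\Gamma$ rooted at them.
The \emph{level} of a face is its distance from its root. For a non-root face $f$, let $e_f$ be the edge dual to the forest edge joining $f$ to its parent.
Edges of $\Gamma$ not of this form are \emph{idle}. The \emph{targets} of a non-root face $f$ are the vertices of $\Gamma'$ on its boundary, except for the internal vertices of the wire of $e_f$.
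The targets of a root face are all vertices of $\Gamma'$ on its boundary.

Let $f$ be a non-root face and let $ux_1\ldots x_\ell v$ be the wire of $e_f$. The targets of $f$ form a path $y_1\ldots y_m$ from $u$ to $v$.
We choose edge-disjoint subpaths $P_1,\ldots,P_m$ of $x_2\ldots x_{\ell-1}$, appearing in this order, and join $y_i$ to all vertices of $P_i$ inside $f$.
We say that the vertices of $P_i$ \emph{supply} $y_i$. Doing this for all $f$ gives a simple plane graph $G_0$.
The ends of each new edge have disjoint lists in $M$, so $G_0$ and $\Gamma'$ have the same $M$-colorings.

A color is \emph{blocked} on $P_i$ if two adjacent vertices of $P_i$ have the same list in $M$ and the color belongs to this list. Every $M$-coloring of $P_i$ uses all blocked colors.
Given $k\ge 4$, we will choose the wires and the paths so that at least $k-2$ colors are blocked on each $P_i$.
Every edge on the boundary of $f$ other than $e_f$ is idle or equals $e_{f'}$ for a child $f'$ of $f$. Hence these choices can be made from the leaves of the forest towards the roots.

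\medskip\noindent\emph{Vortices and lists.}
Let $\kappa$ be the desired connectivity and let $q=\kappa+2k+t$. For each root face, with boundary cycle $z_1\ldots z_m$ in $\Gamma'$, add disjoint cliques $Q_1,\ldots,Q_m$ of size $q$.
Join $Q_i$ completely to $z_i$, and to $Q_{i+1}$ if $i<m$. The resulting graph $G$ has a traced almost-embedding in the sphere with embedded part $G_0$ and
one vortex of depth at most $2q+1$ for each root face. Each vortex stays connected when fewer than $\kappa$ vertices are deleted.

We define a $k$-list assignment $L$. In each $Q_i$, give $k$ vertices a common list of $k$ new colors, and make the other vertices blank.
Obtain $L(z_i)$ by padding $M(z_i)$ with colors from this common list.
For every other vertex $y$ of $G_0$, choose an incident face $f$ of $\Gamma'$ of least level. Then $y$ is a target $y_i$ of $f$, and we pad $M(y)$ with colors blocked on $P_i$.

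In any $L$-coloring of $G$, the vertices on root faces take their colors from $M$. By induction on the least level of an incident face, so do all other vertices of $G_0$,
because the vertices supplying the targets of $f$ are incident with the parent of $f$. Conversely, every $M$-coloring of $G_0$ extends to the cliques.
Thus \emph{$G$ is $L$-colorable if and only if the formula is satisfiable}.

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
We use the construction with $k=4$, $\kappa=6$ and a single root face. By Lemma~\ref{lem-excl}, $G$ excludes $H_r$ as a minor for some $r$ depending only on $t$.
By Lemma~\ref{lem-join}, it suffices to make $G$ $6$-connected and of polynomial size.

Let $\ell(e)=2$ for idle edges $e$. On the wire of $e_f$, let $c_1,\ldots,c_{\ell-1}$ alternate between two colors. Both are then blocked on every subpath of $x_2\ldots x_{\ell-1}$ with at least one edge.
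Let $\sigma(y)$ be the number of vertices supplied by $y$. We let $P_i$ have exactly $3-\sigma(y_i)$ edges, and choose $\ell(e_f)$ so that $P_1,\ldots,P_m$ partition the edges of $x_2\ldots x_{\ell-1}$.
Then every vertex supplies at most two others, so these lengths are positive.
Every target $y$ of a non-root face has degree at least $2+\sigma(y)+(4-\sigma(y))=6$. In particular, this holds for all vertices of $G_0$ not on the root face.

To bound the size, let $|f|$ be the length of $f$ in $\Gamma$, and for a non-root face $f$ let
$$\xi(f)=\sum_{i=1}^m(|E(P_i)|-1)=\sum_{i=1}^m(2-\sigma(y_i)).$$
On the wire of $e_f$, we have $\sigma=0$ at $x_1$ and $x_\ell$. We have $\sigma=1$ at $x_2$, at $x_{\ell-1}$ and at the $\xi(f)$ internal vertices of the paths $P_i$, and $\sigma=2$ at the remaining vertices $x_j$.
So $2-\sigma$ sums to $\xi(f)+6$ over the internal vertices of this wire. It sums to $4$ over those of an idle wire, and equals $2$ at each vertex of $\Gamma$.
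With $f'$ ranging over the children of $f$, we get
$$\xi(f)\le 8|f|+\sum_{f'}\xi(f'),\qquad \ell(e_f)=3+\xi(f)+m\le 3+\xi(f)+3|f|+\sum_{f'}\ell(e_{f'}).$$
The first inequality gives $\xi(f)=O(|E(\Gamma)|)$, and then the second gives $\ell(e_f)=O(|E(\Gamma)|^2)$. Hence $G$ can be constructed in polynomial time.

Suppose that $G-Y$ is disconnected for a set $Y$ of at most five vertices. The rest of the vortex lies in one component; let $v$ be a vertex of another.
Let $G^*$ be the plane graph obtained from $G_0$ by adding a vertex $z$ adjacent to the whole boundary of the root face.
Then $Y\cap V(G_0)$ separates $v$ from $z$ in $G^*$. Let $Y'$ be a minimal subset with this property, and let $S$ and $Z$ be the vertex sets of the components of $G^*-Y'$ containing $v$ and $z$.
Every vertex of $Y'$ has neighbors in both $S$ and $Z$, and every vertex of $S$ has degree at least $6$.

The edges with an end in $S$ thus form a plane graph on $S\cup Y'$ with at least $3|S|+|Y'|/2$ edges. Euler's formula gives $|Y'|\ge 3$.
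All vertices of $Y'$ lie on the face of this graph containing $Z$, so we can draw $2|Y'|-3$ edges between them in that face while keeping the graph simple. Therefore
$$3|S|+\tfrac52|Y'|-3\le 3(|S|+|Y'|)-6,$$
that is, $|Y'|\ge 6$. This contradiction shows that $G$ is $6$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dich}]
The polynomial cases follow from Theorem~\ref{thm-main}. If $k\le t+3$ and $\delta\le t+5$, then also $\kappa\le t+5$, and Theorem~\ref{thm-hard} applies.
It remains to consider $\kappa\le t+2$, where we can assume that $k\ge 4$. As in~\cite{DT}, we attach gadgets to triangles of a plane graph.

Take $\Gamma'$ with $\ell(e)=2$ for all $e$, and triangulate it by adding a blank vertex inside each face.
For every vertex $y$ of the triangulation, add a clique $Q_y$ of size $q=\delta+2k+t$, completely joined to a triangle containing $y$.
As before, give $k$ vertices of $Q_y$ a common list of $k$ new colors and make the others blank. If $y\in V(\Gamma')$, pad $M(y)$ to size $k$ from this common list. All blank vertices get $k$ colors.

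The resulting graph is $3$-connected, has minimum degree at least $\delta$, and is colorable if and only if the formula is satisfiable.
It is built from a planar graph and copies of $K_{q+3}$ by gluing along triangles, so each of its $4$-connected minors is planar or has at most $q+3$ vertices.
Hence it excludes the $1$-apex graph $P\vee K_1$, where $P$ is a plane triangulation with $q+3$ vertices. Lemma~\ref{lem-join} completes the proof.
\end{proof}

For larger $k$ and $\kappa$, our wires grow by a constant factor at each level. We compensate by using many root faces.

\begin{proof}[Proof of Theorem~\ref{thm-eth}]
We can assume that $\kappa\ge k$. Fix an integer $s$, and use the construction with $t=1$ for formulas with $\nu$ large compared to $s$.
Take $s^2$ evenly spaced squares of the grid as root faces, so that every face has level $O(\nu/s)$.
By Lemma~\ref{lem-excl}, $G$ excludes $H=H_{\alpha s}$ as a minor, for an integer $\alpha$ depending only on $\kappa$.

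Let $\ell(e)=\kappa$ for idle edges $e$. For a non-root face $f$ with $m$ targets, let $\ell(e_f)=3\kappa m+2$, and let $P_1,\ldots,P_m$ be vertex-disjoint with $3\kappa$ vertices each.
Let $c_1,\ldots,c_{\ell-1}$ follow the pattern $a_1,b_1,a_1,a_2,b_2,a_2,\ldots$, where all $a_j$ and $b_j$ are distinct. Then $2\kappa\ge k$ colors are blocked on each $P_i$.
Summing over the children $f'$ of $f$, we have
$$\ell(e_f)\le 4\kappa\Bigl((\kappa+1)|f|+\sum_{f'}\ell(e_{f'})\Bigr).$$
Thus $G$ has $n\le 2^{\beta\nu/s}\nu^{O(1)}$ vertices, where $\beta$ depends only on $\kappa$, and it can be constructed in time $n^{O(1)}$.

To see that $G$ is $\kappa$-connected, delete fewer than $\kappa$ vertices. Each remaining target of a non-root face has a remaining neighbor among the targets of the parent face.
So each remaining target of a face is still connected to the vortex in the root of its tree. Every vertex of $G_0$ is a target of some face.
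If faces from two different trees share an edge, then this edge is idle. One of the $\kappa$ internal vertices of its wire remains, and it is a target of both faces.
As the dual of $\Gamma$ is connected, the remaining graph is connected.

By ETH and the sparsification lemma~\cite{IPZ}, there is $\eta>0$ such that satisfiability of formulas with $\nu$ variables and $\nu$ clauses cannot be decided in time $O(2^{\eta\nu})$.
Let $\varepsilon=\eta/(4\alpha\beta)$, and let $s$ be large enough that the construction takes time $O(2^{\eta\nu})$.
We have $\sqrt h\le 2\alpha s$. An algorithm running in time $O(n^{\varepsilon\sqrt h})$ would therefore decide whether $G$ is $L$-colorable in time $2^{\eta\nu/2}$ times a polynomial in $\nu$,
which is a contradiction.
\end{proof}

\end{document}
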